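\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathSymbol{\Be}{\mathalpha}{cyrletters}{"42}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ol}{\overline}
\newcommand{\RZ}[2]{\widetilde{Z}^{#2}_{0,\Omega}(#1)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Brnr}{{\Br_{\mathrm{nr}}}}
\newtheorem{theorem}{Theorem}[section]
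\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Unconditional refined obstructions for 0-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zero-cycles, Hasse principle, weak approximation, totally real fields}
\subjclass[2020]{Primary 14G12; Secondary 11G35, 14C25, 14K15}

\begin{document}

\begin{abstract}
Balestrieri, Greven, Newton, Sankar, Santicola and Trip proved that refined obstructions govern the Hasse principle and weak approximation for 0-cycles on generalised Kummer varieties, if certain Tate--Shafarevich groups are finite. We obtain the same conclusions for every smooth projective variety over a number field, with no finiteness hypothesis. Our obstruction is the refined algebraic Brauer--Manin obstruction on a single affine open set, taken over the fields of bounded degree over a totally real field. The proof rests on a moving lemma: points over such fields generate the Chow group of 0-cycles. We also extend their theorems, with their own obstruction, to diagonal quotients of products of curves and abelian torsors, and we answer their question on locally constant Brauer classes in the negative.
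\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $k$ be a number field with set of places $\Omega$, and let $X$ be a smooth, projective, geometrically integral $k$-variety of positive dimension. The set $Z_0^\delta(X)$ of 0-cycles of degree $\delta$ lies diagonally in
\[
Z^\delta_{0,\Omega}(X)=\prod_{v\in\Omega}Z_0^\delta(X_{k_v}).
\]
One would like to cut out, by reciprocity conditions, a subset of this product which is empty exactly when $Z_0^\delta(X)$ is, and which has the same closure in the weak approximation topology. Conjecturally the Brauer group of $X$ does this \cite{CT95}.

In \cite{BGNSST}, Balestrieri, Greven, Newton, Sankar, Santicola and Trip build such subsets out of obstruction sets for rational points over the finite extensions of $k$. Their main result concerns a generalised Kummer variety $X$. This is a desingularisation of $Y/G$, where $Y$ is a torsor under an abelian variety $A$ and $G$ is a finite cyclic group of automorphisms of $A$ whose non-trivial elements have finitely many fixed points. Let $f\colon V\to U$ be the resulting $G$-torsor over a dense open $U\subset X$. They assume that $\Sha(A_L^\sigma)$ is finite for every twist $A^\sigma_L$ over every finite extension $L/k$, and prove that
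\begin{equation}\label{eq:old}
Z_0^\delta(X)=\emptyset\iff \RZ{U}{\delta}^{f,\Be}=\emptyset,
\qquad\qquad
\ol{Z_0^\delta(X)}=\ol{\RZ{U}{\delta}^{f,\Brnr}}
\end{equation}
\cite[Theorems 1.2 and 1.6]{BGNSST}. They treat \'etale quotients of abelian torsors in the same way \cite[Theorem~1.7]{BGNSST}. Their result for general varieties \cite[Theorem 1.10]{BGNSST} assumes the Section Conjecture.

We prove a statement of the form \eqref{eq:old} for all $X$, without assuming any conjecture. To do so we filter their construction by the distance of $L$ from its maximal totally real subfield $L^+$.

\begin{definition}\label{def:refined}
For $1\le d\le\infty$, let $\mathscr F_d$ be the class of finite extensions $L/k$ with $[L:L^+]\le d$. Let $U\subset X$ be open and dense, and suppose given sets $U(L)\subset U(L_\Omega)^{\mathrm{obs}}\subset U(L_\Omega)$ for all finite $L/k$. We put
\[
\RZ{U}{}^{\mathrm{obs}}_d=\sum_{L\in\mathscr F_d}N^\Omega_{L/k}\bigl(\Z[U(L_\Omega)^{\mathrm{obs}}]\bigr),
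\]
where $N^\Omega_{L/k}$ is the norm map on families of local 0-cycles. We write $\RZ{U}{\delta}^{\mathrm{obs}}_d$ for the part of degree $\delta$.
\end{definition}

For $d=\infty$ this is the refined obstruction set of \cite{BGNSST}. The superscript $\Br_1$ will refer to the sets $U(\A_L)^{\Br_1}$ of adelic points orthogonal to the algebraic Brauer group of $U_L$. We write $I(X)$ for the index of $X$, the least positive degree of a 0-cycle.

\begin{theorem}\label{thm:main}
Let $X$ be as above and let $d\in\Z_{>0}$. Every dense open subset of $X$ contains a dense affine open subset $U$ with the following property. For every $\delta\in\Z$ such that
\begin{equation}\label{eq:bound}
d\ \ge\ \gcd(\delta,I(X))\cdot[k:k^+],
\end{equation}
we have
\[
Z_0^\delta(X)=\emptyset\iff\RZ{U}{\delta}^{\Br_1}_d=\emptyset,
\qquad\qquad
\ol{Z_0^\delta(X)}=\ol{\RZ{U}{\delta}^{\Br_1}_d}.
\]
In fact $Z_0^\delta(X)$ and $\RZ{U}{\delta}^{\Br_1}_d$ have the same image in $\prod_{v\in\Omega}\varprojlim_n\CH_0(X_{k_v})/n$.
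\end{theorem}

For 0-cycles of degree one we may take $d=[k:k^+]$, whatever $X$ is. The value $d=I(X)[k:k^+]$ serves for all degrees at once. The set $U$ is written down in \eqref{eq:U}. It does not depend on $L$, although the fields in $\mathscr F_d$ have unbounded degree.

\begin{remark}\label{rem:limits}
The obstruction in Theorem~\ref{thm:main} is not the one in \eqref{eq:old}. It uses no torsor and fewer fields, but it uses infinitely many Brauer classes ramified along $X\setminus U$. For the obstruction in \eqref{eq:old}, a general unconditional theorem would imply the finiteness of the $p$-primary parts of all Tate--Shafarevich groups; see Remark~\ref{rem:necessary}.

We fall short of two stronger statements. We do not prove Theorem~\ref{thm:main} for $d=\infty$. Nor do we prove that $\Br(X)$ alone suffices, even for Kummer varieties. For results on the latter problem, under genericity and finiteness hypotheses, see \cite{HS16,Mor,CTSS}.
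\end{remark}

Since most fields have been discarded in Definition~\ref{def:refined}, it is not clear that we are left with an obstruction at all. This is ensured by the following moving lemma, which may be of use elsewhere.

\begin{theorem}\label{thm:moving}
For every dense open $U\subset X$, the group $\CH_0(X)$ is generated by the closed points $x\in U$ such that
\[
[k(x):k(x)^+]\le I(X)\,[k:k^+].
\]
In particular, if $k$ is totally real and $X$ has a 0-cycle of degree one, then $\CH_0(X)$ is generated by points with totally real residue field.
\end{theorem}

\begin{remark}
The bound cannot be lowered when $I(X)=1$, nor for the conic $x^2+y^2+z^2=0$ over $\Q$. The existence of totally real points on varieties with real points is classical \cite{MB89}, but here their classes must be controlled as well. The analogue over $\R$ goes back to Scheiderer \cite{Sch00}; see also \cite[\S9]{BW}.

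The other half of the proof of Theorem~\ref{thm:main} uses the discreteness of the rational points of certain tori in their finite adelic points. This idea is due to Liu--Xu \cite{LX15}, Stix \cite{Sti15} and Corwin--Schlank \cite{CS}, who apply it over totally real and imaginary quadratic fields.
\end{remark}

Our next result keeps the obstruction of \cite{BGNSST}. Let $Y=Y_1\times\dots\times Y_r$, where each $Y_i$ is either a smooth, projective, geometrically integral curve or a torsor under an abelian variety. Let $G$ be a finite $k$-group scheme acting on each $Y_i$, such that $G(\ol k)$ acts faithfully on $Y_{\ol k}$. We make no assumption on fixed points. Suppose that $X$ is birational to $Y/G$, and let $f\colon V\to U$ be the $G$-torsor obtained by restricting the quotient map to suitable dense open subsets of $Y$ and $X$. For $\sigma\in\mathrm H^1(L,G)$, let $A^\sigma_L$ be the Albanese variety of the twist $Y^\sigma_L$.

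\begin{theorem}\label{thm:quotients}
In this situation, let $\delta\in\Z$ and $d\le\infty$ satisfy \eqref{eq:bound}.
\begin{enumerate}[(i)]
\item Suppose that $\Sha(A^\sigma_L)[p^\infty]$ is finite for all $L\in\mathscr F_d$, all $\sigma\in\mathrm H^1(L,G)$ and all primes $p\mid I(X)$. Then $Z_0^\delta(X)=\emptyset$ if and only if $\RZ{U}{\delta}^{f,\Be}_d=\emptyset$.
\item Suppose that $\Sha(A^\sigma_L)$ is finite for all $L\in\mathscr F_d$ and all $\sigma$. Then $\ol{Z_0^\delta(X)}=\ol{\RZ{U}{\delta}^{f,\Brnr}_d}$.
\item If $d=\infty$ and $\delta$ is prime to $I(X)$, then \textup{(i)} also holds for the larger, unrefined set $Z^\delta_{0,\Omega}(U)^{f,\Be}$ defined in the manner of Balestrieri and Berg \cite{BB}.
\end{enumerate}
\end{theorem}

The case $r=1$, $d=\infty$ contains \cite[Theorems 1.2, 1.6 and 1.7]{BGNSST}. For a generalised Kummer variety the period of $Y$ divides $\#G$, so only primes dividing $\#G$ occur in (i). If $k$ is totally real and $\delta=d=1$, only Tate--Shafarevich groups over totally real fields are needed. Part (iii) shows that the difficulty described in \cite[Remark 1.3]{BGNSST} can be avoided in degree one. Among the new examples are all product-quotient surfaces and all smooth surfaces $F(x,y)=F'(z,w)$ in $\mathbb P^3$, such as the diagonal ones. A surface of the latter kind, of degree $n$, is birational to the quotient by $\mu_n$ of the product of the curves $u^n=F(x,y)$ and $u^n=F'(z,w)$.

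Finally, the discussion after \cite[Theorem 1.6]{BGNSST} leaves open whether $\Brnr$ can be replaced by $\Be$ in the second assertion of \eqref{eq:old}. It cannot.

\begin{proposition}\label{prop:question}
There is a Kummer surface $X$ over a number field such that $\ol{Z_0^\delta(X)}\subsetneq\ol{\RZ{U}{\delta}^{f,\Be}_\infty}$ for every $\delta\in\Z$.
\end{proposition}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes the obstruction sets and lists the results that we quote. Theorem~\ref{thm:moving} is proved in Section~\ref{sec:moving}. In Section~\ref{sec:line} we construct a punctured line whose Brauer--Manin set can be determined over all fields in $\mathscr F_d$ at once, and in Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}. Sections~\ref{sec:quotients} and~\ref{sec:question} contain the proofs of Theorem~\ref{thm:quotients} and Proposition~\ref{prop:question}.

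\subsection{Notation and conventions}
For a number field $L$ we write $\A_L$ for its ad\`eles, $\A_{L,f}$ for its finite ad\`eles, and $U(L_\Omega)=\prod_wU(L_w)$. Let $\Q^{\mathrm{tr}}$ be the field of all totally real numbers. It is Galois over $\Q$, so $[L:L^+]=[L\Q^{\mathrm{tr}}:\Q^{\mathrm{tr}}]$. Hence
\begin{equation}\label{eq:monotone}
K\subset L\quad\Longrightarrow\quad[K:K^+]\le[L:L^+].
\end{equation}
A closed point is called \emph{totally real} if its residue field is.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local 0-cycles}
The norm of a family $(z_w)_w$ of local 0-cycles over $L$ is
\[
N^\Omega_{L/k}\bigl((z_w)_w\bigr)=\Bigl(\sum_{w\mid v}N_{L_w/k_v}(z_w)\Bigr)_v .
\]
In the weak approximation topology on $Z^\delta_{0,\Omega}(X)$, a basic neighbourhood of $(z_v)_v$ is given by an integer $n>0$ and a finite set $S\subset\Omega$. It consists of the families having the same class as $z_v$ in $\CH_0(X_{k_v})/n$ for all $v\in S$. All closures of sets of 0-cycles are taken in $Z^\delta_{0,\Omega}(X)$. We use three standard facts.

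\begin{enumerate}[(F1)]
\item For every place $w$ of $L$ and every $n>0$, the map $X(L_w)\to\CH_0(X_{L_w})/n$ is locally constant \cite[Lemme 1.8]{Wit12}. For archimedean $w$ it is therefore constant on connected components.
\item Any finite set of closed points on a smooth, projective, geometrically integral variety of positive dimension over a number field lies on a smooth, geometrically integral closed curve \cite{AK79}.
\item The index of a smooth integral variety equals that of any dense open subset \cite[Section 6.1]{BGNSST}.
\end{enumerate}

\subsection{Descent sets and locally constant classes}
We let $\Be(Z)$ be any one of the three groups of locally constant Brauer classes in \cite[Section 5]{BGNSST}. It is contravariant in $Z$, it lies in the unramified Brauer group $\Brnr(Z)$, and its elements become constant over each completion. For a $G$-torsor $f\colon V\to U$ and $\mathcal B\in\{\Be,\Brnr\}$, the superscript $f,\mathcal B$ in Definition~\ref{def:refined} refers to
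\[
U(L_\Omega)^{f,\mathcal B}=\bigcup_{\sigma\in\mathrm H^1(L,G)}f^\sigma\bigl(V^\sigma_L(L_\Omega)^{\mathcal B}\bigr).
\]
The unrefined group $Z_{0,\Omega}(U)^{f,\Be}$ is generated by the elements $N^\Omega_{L/k}f^\sigma_*(z)$, where $z$ is now a family of local 0-cycles on $V^\sigma_L$, of any common degree, orthogonal to $\Be(V^\sigma_L)$.

\begin{theorem}\label{thm:manin}
Let $T$ be a torsor under an abelian variety $A$ over a number field $L$, with $T(\A_L)\ne\emptyset$.
\begin{enumerate}[(i)]
\item \textup{(\cite{Man71}; \cite[\S6.2]{Sko01})} For each $s\in\Sha(A^t)$ there is a class $b\in\Be(T)$ whose Brauer--Manin pairing with any adelic point is, up to sign, the Cassels--Tate pairing of $[T]$ and $s$.
\item \textup{(\cite[Theorem I.6.13]{Mil06})} The kernel in $\Sha(A)$ of the Cassels--Tate pairing is the maximal divisible subgroup.
\item \textup{(\cite{Man71,Wan96})} Suppose that $\Sha(A)$ is finite and let $y\in T(\A_L)^{\Br}$. There are points of $T(L)$ which are arbitrarily close to $y$ at any given finite set of finite places, and which lie in the connected component of $y_w$ at each archimedean place $w$.
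\end{enumerate}
\end{theorem}

\section{Moving 0-cycles towards totally real fields}\label{sec:moving}

\subsection{Varieties over totally real fields}
The first lemma is a form of Scheiderer's theorem on totally real divisors \cite{Sch00}. We include a proof because we need the points to be distinct.

\begin{lemma}\label{lem:real}
Let $\Gamma$ be a smooth, projective, geometrically integral curve over $\R$ with $\Gamma(\R)\neq\emptyset$. Let $\Gamma^0\subset\Gamma$ be open and dense, and let $D$ be a divisor of positive degree. For all large $N$, the divisor $ND$ is linearly equivalent to a sum of pairwise distinct points of $\Gamma^0(\R)$.
\end{lemma}

\begin{proof}
We may assume that the genus $g$ is positive. Let $J$ be the Jacobian and $J^0$ the identity component of $J(\R)$, a compact torus of dimension $g$. Any open arc in $\Gamma(\R)$ is Zariski dense. It therefore contains $g$ distinct points whose sum is non-special, and at such a tuple the sum map $\Gamma(\R)^g\to\Pic^g_\Gamma(\R)$ is a local diffeomorphism.

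Fix such a tuple $Q_1,\dots,Q_g$ in $\Gamma^0(\R)$. Fix also an open arc $\mathcal I\subset\Gamma^0(\R)$ containing no $Q_i$, and a point $P_0\in\mathcal I$. The set $\Sigma=\{[Q-P_0]:Q\in\mathcal I\}\subset J^0$ contains $0$, and its $g$-fold sumset has non-empty interior. Hence its $n$-fold sumset is all of $J^0$ for every large $n$.

Since $\Gamma(\C)$ is connected, $[Q+\ol Q-2P_0]\in J^0$ for all $Q\in\Gamma(\C)$, including the real ones. Two real points in the same connected component also differ by an element of $J^0$. So, modulo $J^0+\Z[P_0]$, every divisor is congruent to a sum of real points in distinct components, and each of these points may be moved freely within its component. Applying this to $ND-\sum Q_i$ for large $N$, we obtain
\[
ND\sim\sum_{i=1}^gQ_i+\sum_{j=1}^aR_j+\sum_{l=1}^ny_l .
\]
Here $a\le\#\pi_0(\Gamma(\R))$, the $R_j\in\Gamma^0(\R)$ are distinct from each other and from the $Q_i$, and $y_l\in\mathcal I$.

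Move the $y_l$ slightly, so that they become distinct from each other and from the $R_j$. The divisor class can be restored by a small motion of the $Q_i$, which creates no new coincidence.
\end{proof}

\begin{proposition}\label{prop:totallyreal}
Let $F$ be a totally real number field. Let $W$ be a smooth, projective, geometrically integral $F$-variety of positive dimension and odd index, and let $W^0\subset W$ be open and dense. Then $\CH_0(W)$ is generated by the totally real closed points of $W^0$.
\end{proposition}

\begin{proof}
Let $P\in W$ be a closed point. By (F2), choose a curve $\Gamma\subset W$ through $P$, through a closed point of odd degree, and through a point of $W^0$. Then $\Gamma(F_v)\neq\emptyset$ for every real place $v$. Put $\Gamma^0=\Gamma\cap W^0$.

For a real place $v$, the members of the linear system $|NP|(F_v)$ which are sums of distinct points of $\Gamma^0(F_v)$ form an open set. By Lemma~\ref{lem:real} it is non-empty for all large $N$. Weak approximation on the projective space $|NP|$ gives a member $D_N$, defined over $F$, which lies in all these open sets. The closed points of $D_N$ are totally real and lie in $W^0$. Finally $P\sim D_{N+1}-D_N$.
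\end{proof}

\subsection{Proof of Theorem~\ref{thm:moving}}
Put $F=k^+$ and $s=[k:F]$. Let $C$ be a smooth, projective, geometrically integral curve over $k$, of index $m$. Consider the smooth, projective, geometrically integral $F$-variety
\[
W=\Res_{k/F}\Sym^mC .
\]
A closed point $w\in W$ with residue field $M$ defines an effective divisor $D_w$ of degree $m$ on $C\times_k(k\otimes_FM)$. As a scheme, $D_w$ is finite of degree $ms$ over $M$. Define
\[
\rho\colon\CH_0(W)\longrightarrow\CH_0(W_k)\longrightarrow\CH_0(\Sym^mC)\longrightarrow\CH_0(C)
\]
by composing base change, push-forward along the canonical morphism, and the correspondence given by the universal divisor. Then $\rho(w)$ is the push-forward of $D_w$ to $C$.

\begin{lemma}\label{lem:rho}
The map $\rho$ is surjective, and $W$ has odd index.
\end{lemma}

\begin{proof}
Let $D$ be a reduced effective divisor on $C$ of degree $n\ge m$. The $m$-element subsets of $D(\ol k)$ form a finite \'etale subscheme $\Lambda\subset\Sym^mC$ of degree $b=\binom nm$. The subscheme $\Res_{k/F}\Lambda\subset W$ is finite \'etale of degree $b^s$, and the map $(\Res_{k/F}\Lambda)_k\to\Lambda$ has constant degree $b^{s-1}$. Each geometric point of $D$ lies in $\binom{n-1}{m-1}$ of the subsets. Therefore
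\begin{equation}\label{eq:binomial}
\rho\bigl([\Res_{k/F}\Lambda]\bigr)=\binom nm^{s-1}\binom{n-1}{m-1}\,[D].
\end{equation}

Let $p$ be a prime and let $q>m$ be a power of $p$. If $n\equiv m\pmod q$, then by Lucas' theorem both binomial coefficients in \eqref{eq:binomial} are congruent to $1$ modulo $p$. Choose a divisor $E$ of degree $m$. For every divisor $E_0$ of degree zero and every large integer $t$, the divisor $(1+qt)E+E_0$ is very ample. It is thus equivalent to a reduced effective divisor, whose degree is congruent to $m$ modulo $q$.

These classes generate $\CH_0(C)$, because $m$ is the index of $C$ and the integers $1+qt$ and $1+q(t+1)$ are coprime. By \eqref{eq:binomial}, the cokernel of $\rho$ vanishes after localisation at $p$. As $p$ was arbitrary, $\rho$ is surjective. For $p=2$ the degree $b^s$ is odd, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moving}]
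Let $P\in X$ be a closed point. By (F2), choose a curve $C\subset X$ containing $P$, a point of $U$, and the support of a 0-cycle of degree $I(X)$. Its index is then $m=I(X)$. Form $W$ as above and put $W^0=\Res_{k/F}\Sym^m(C\cap U)$.

By Lemma~\ref{lem:rho} and Proposition~\ref{prop:totallyreal}, the class of $P$ is an integral combination of classes $\rho(w)$, with $w\in W^0$ totally real. Let $M$ be the residue field of such a $w$. The push-forward of $D_w$ is supported on closed points $x\in U$, and each field $k(x)$ embeds in the residue field $L$ of a point of $D_w$. By \eqref{eq:monotone},
\[
[k(x):k(x)^+]\le[L:L^+]\le[L:M]\le ms=I(X)[k:k^+].\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:global}
Suppose that $\delta$ and $d$ satisfy \eqref{eq:bound}. For any $U$ and any obstruction as in Definition~\ref{def:refined}, every element of $Z_0^\delta(X)$ is rationally equivalent to a global 0-cycle lying in $\RZ{U}{\delta}^{\mathrm{obs}}_d$.
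\end{corollary}

\begin{proof}
If $Z_0^\delta(X)\ne\emptyset$, then $I(X)\mid\delta$, so $d\ge I(X)[k:k^+]$. By Theorem~\ref{thm:moving} we may move the cycle onto closed points $x\in U$ with $k(x)\in\mathscr F_d$. Such an $x$ is the norm of a point of $U(k(x))$, and this point lies in the obstruction set over $k(x)$.
\end{proof}

\section{A punctured line for the fields in \texorpdfstring{$\mathscr F_d$}{Fd}}\label{sec:line}

\subsection{Quasi-principal id\`eles}
Call an id\`ele $u$ of a number field $L$ \emph{quasi-principal} if $u\in L^\times(\A_L^\times)^n$ for all $n>0$. This property is preserved by products, by norms and by extension of the field.

\begin{lemma}\label{lem:units}
Let $Z$ be a smooth $L$-variety and let $x\in Z(\A_L)^{\Br_1}$. For every finite extension $L'/L$ and every invertible function $g$ on $Z_{L'}$, the id\`ele $g(x)$ of $L'$ is quasi-principal.
\end{lemma}

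\begin{proof}
For $\chi\in\mathrm H^1(L',\Q/\Z)$, the class $\cores_{L'/L}(\chi,g)$ lies in $\Br_1(Z)$. Hence $\sum_w\inv_w(\chi,g(x)_w)=0$, the sum being over the places of $L'$. By class field theory, $g(x)$ is killed by every character of finite order of the id\`ele class group $C_{L'}$. The subgroup $C_{L'}^n$ is closed, since $C_{L'}$ is the product of $\R_{>0}$ and a compact group. So it is the common kernel of the characters of order dividing $n$, and it contains the class of $g(x)$.
\end{proof}

The next lemma is the discreteness argument of \cite{Sti15,CS}.

\begin{lemma}\label{lem:CM}
Let $K$ be a CM field and $u$ a quasi-principal id\`ele of $K$. Then the finite part of $u/\ol u$ lies in $K^\times$.
\end{lemma}

\begin{proof}
For each open subgroup $H\subset\A_{K,f}^\times$, the group $\A_{K,f}^\times/K^\times H$ is finite. So the finite part of $u$ lies in the closure of $K^\times$. The finite part of $u/\ol u$ therefore lies in the closure of $K^1=\{a\in K^\times:a\ol a=1\}$. By Kronecker's theorem, the units in $K^1$ are roots of unity. Thus $K^1$ is a discrete, hence closed, subgroup of $\A_{K,f}^\times$.
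\end{proof}

We also need the analogue for $\mathbb G_m$ of Stoll's theorem on finite subschemes of abelian varieties \cite{Sto07}; compare \cite{LX15}. We give a proof that keeps track of the real places.

\begin{lemma}\label{lem:finite}
Let $u$ be a quasi-principal id\`ele of $L$. Suppose that some non-zero $\Phi\in L[t]$ vanishes at $u_w$ for every finite place $w$. Then there is $c\in L^\times$ such that $u_w=c$ for all finite $w$ and $u_w/c>0$ for all real $w$.
\end{lemma}

\begin{proof}
Suppose first that $\Phi$ splits over $L$. Let $R$ be its set of non-zero roots, and put $r=\#R$ and $N=r!\cdot\#\mu(L)$. Let $n$ be a multiple of $N$, and write $u=ay^n$ with $a\in L^\times$ and $y\in\A_L^\times$.

Put $L_n=L(\mu_n)$. Let $\Delta$ be the Galois group over $L_n$ of the field generated by the $n$th roots of the $a/z$ for $z\in R$. Let $\Delta_z\subset\Delta$ be the subgroup fixing the $n$th roots of $a/z$. At each finite place of $L_n$, one of the elements $a/z$ is a local $n$th power. So by Chebotarev's theorem $\Delta=\bigcup_z\Delta_z$, and some $\Delta_z$ has index at most $r$. For this $z$, Kummer theory gives $(a/z)^{r!}\in L_n^{\times n}$.

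The kernel of $L^\times/L^{\times n}\to L_n^\times/L_n^{\times n}$ is $\mathrm H^1(\Gal(L_n/L),\mu_n)$. It is killed by $n$ and, by Sah's lemma, by $e-1$ for every value $e$ of the cyclotomic character. Hence it is killed by $\#\mu(L)$, and $(a/z)^N\in L^{\times n}$. It follows that
\[
u\in z\zeta\,(\A_L^\times)^{n/N}\qquad\text{for some }z\in R,\ \zeta\in\mu(L).
\]
Now let $n=N\cdot j!$ with $j\to\infty$. One value $c=z\zeta$ occurs infinitely often. Then $u_w/c$ is an $l$th power in $L_w^\times$ for all $l$ and all $w$. So it equals $1$ if $w$ is finite, and it is positive if $w$ is real.

In general, apply this case over the splitting field $L'$ of $\Phi$. The finite part of $u$ is then an element $c\in L'$. It is fixed by $\Gal(L'/L)$, so $c\in L$. The first case, applied over $L$ to the polynomial $t-c$, gives the assertion on signs.
\end{proof}

\subsection{The punctured line}
For $d\in\Z_{>0}$, put
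\[
P_d(t)=\prod_{j=1}^d\bigl(t^2+j^2\bigr)\bigl((t-1)^2+j^2\bigr),\qquad
C_d=\operatorname{Spec}\Q[t,P_d(t)^{-1}].
\]

\begin{proposition}\label{prop:line}
Let $L$ be a number field with $[L:L^+]\le d$, and let $x\in C_d(\A_L)^{\Br_1}$. Then the finite part of $x$ lies in $C_d(L)$.
\end{proposition}

\begin{proof}
Put $M=L^+$ and $m=[L:M]$, and let $K$ be the CM field $M(i)$. Regard $x$ as an element of $\A_L=\A_M\otimes_ML$, with characteristic polynomial
\[
\Phi(t)=N_{L/M}(t-x)\in\A_M[t].
\]
It is monic of degree $m$. We shall show that its finite part has algebraic coefficients.

Let $\tau\in K$ be a root of $P_d$. Then $\Phi(\tau)=\prod_{L'}N_{L'/K}(\tau-x)$, where $L'$ runs over the factors of $L\otimes_MK$. By Lemma~\ref{lem:units}, $\Phi(\tau)$ is a quasi-principal id\`ele of $K$. Its complex conjugate is $\Phi(\ol\tau)$. So Lemma~\ref{lem:CM} provides $c_\tau\in K^\times$ such that, for every finite place $w$ of $K$, the polynomial $\Psi=\Phi_w\in K_w[t]$ satisfies
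\begin{equation}\label{eq:system}
\Psi(\tau)=c_\tau\,\Psi(\ol\tau)\qquad\text{for all roots $\tau$ of $P_d$.}
\end{equation}

We claim that, over any field containing $K$, at most one monic polynomial $\Psi$ of degree $m$ satisfies \eqref{eq:system}. Let $\Psi_1$ and $\Psi_2$ be two solutions, so that $\Psi_1(\tau)\Psi_2(\ol\tau)=\Psi_1(\ol\tau)\Psi_2(\tau)$ for all $\tau$. For $a\in\{0,1\}$, the polynomial
\[
\Psi_1(a+t)\Psi_2(a-t)-\Psi_1(a-t)\Psi_2(a+t)
\]
has degree less than $2m\le 2d$ and vanishes at the $2d$ points $\pm i,\dots,\pm di$. So it is zero. The rational function $\Psi_1/\Psi_2$ is therefore invariant under $t\mapsto-t$ and $t\mapsto2-t$, hence under $t\mapsto t+2$. It is thus constant, and $\Psi_1=\Psi_2$.

Now \eqref{eq:system} is a system of affine linear equations over $K$ in the coefficients of $\Psi$. It has a solution over $K_w$, so it has a solution $\Psi_0$ over $K$. By the claim, $\Phi_w=\Psi_0$ for all finite $w$. Since $\Phi(x)=0$, every finite component of $x$ is a root of $N_{K/\Q}(\Psi_0)\in\Q[t]$.

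The id\`ele $x-i$ of $L(i)$ is quasi-principal by Lemma~\ref{lem:units}. By Lemma~\ref{lem:finite}, the finite part of $x$ lies in $L(i)$. It is fixed by $\Gal(L(i)/L)$, so it lies in $L$.
\end{proof}

\section{Local-global principles for 0-cycles on arbitrary varieties}\label{sec:main}

We now construct the open set of Theorem~\ref{thm:main}. Choose a dense affine open $U_0$ inside the given open subset of $X$, and generators $t_1,\dots,t_r$ of the $k$-algebra $k[U_0]$. We may take the $t_j$ non-constant.

Let $v$ be a real place of $k$. The finitely many connected components of $U_0(k_v)$ are semi-algebraic sets defined over the real closure of $k$ in $k_v$ \cite[\S\S2.4, 5.3]{BCR}. Every element of this real closure is definable over $k$. So by quantifier elimination the components are described by sign conditions on elements of $k[U_0]$. We can therefore choose non-zero $g_1,\dots,g_e\in k[U_0]$ with the following property: for every real $v$, two points of $U_0(k_v)$ at which each $g_l$ has the same sign lie in the same connected component. Define
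\begin{equation}\label{eq:U}
U=\Bigl\{\ \prod_{l=1}^eg_l\cdot\prod_{j=1}^rP_d(t_j)\neq0\ \Bigr\}\subset U_0 .
\end{equation}
Since $X$ is geometrically integral, the $t_j$ are transcendental over $k$. So $U$ is a dense affine open subset.

\begin{proposition}\label{prop:points}
Let $L\in\mathscr F_d$ and $x\in U(\A_L)^{\Br_1}$. There is a point $P\in U(L)$ such that $x_w=P$ for all finite $w$, and such that $x_w$ and $P$ lie in the same connected component of $X(L_w)$ for all archimedean $w$.
\end{proposition}

\begin{proof}
Each $t_j$ is a morphism $U\to C_{d,k}$, so $t_j(x)\in C_d(\A_L)^{\Br_1}$. By Proposition~\ref{prop:line}, the finite part of $t_j(x)$ lies in $L$. The $t_j$ embed $U$ in affine space as a locally closed subscheme, so the finite part of $x$ is a point $P\in U(L)$.

By Lemma~\ref{lem:units}, the id\`ele $g_l(x)$ is quasi-principal, and its finite part is $g_l(P)$. By Lemma~\ref{lem:finite}, $g_l(x_w)$ and $g_l(P)$ have the same sign at each real place $w$. Such a place lies over a real place $v$ of $k$, with $L_w=k_v$. So $x_w$ and $P$ lie in the same component, by the choice of the $g_l$. At a complex place, $X(L_w)$ is connected.
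\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove the last assertion, which implies the other two. By Corollary~\ref{cor:global}, the image of $Z_0^\delta(X)$ is contained in that of $\RZ{U}{\delta}^{\Br_1}_d$.

Conversely, let
\[
z=\sum_jn_jN^\Omega_{L_j/k}(x_j),\qquad L_j\in\mathscr F_d,\quad x_j\in U(\A_{L_j})^{\Br_1},\quad\sum_jn_j[L_j:k]=\delta .
\]
Let $P_j\in U(L_j)$ be the point attached to $x_j$ by Proposition~\ref{prop:points}. By (F1), the points $P_j$ and $x_{j,w}$ have the same class in $\CH_0(X_{L_{j,w}})/n$ for all $w$ and all $n$. The global 0-cycle $\sum_jn_jN_{L_j/k}(P_j)$ has degree $\delta$, and it has the same class as $z_v$ in $\CH_0(X_{k_v})/n$ for all $v$ and all $n$.
\end{proof}

\begin{remark}
The proof applies to any obstruction with $U(L)\subset U(L_\Omega)^{\mathrm{obs}}\subset U(\A_L)^{\Br_1}$. So Theorem~\ref{thm:main} also holds for the Brauer--Manin and \'etale-Brauer obstructions on $U$.
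\end{remark}

\section{Quotients of products of curves and abelian torsors}\label{sec:quotients}

We return to the setting of Theorem~\ref{thm:quotients}. Since $G$ acts on each factor, every twist $Y^\sigma_L$ is again a product of curves and abelian torsors. We look for 0-cycles on these twists rather than rational points. For this reason the theorem on rank jumps in \cite{BGNSST} is not needed.

\subsection{Hasse principle}
The next lemma is a $p$-primary version of Manin's argument \cite{Man71}.

\begin{lemma}\label{lem:index}
Let $Z$ be a product of smooth, projective, geometrically integral curves and abelian torsors over a number field $L$, with Albanese variety $A$. Let $p$ be a prime such that $\Sha(A)[p^\infty]$ is finite. Suppose that some $z\in Z^m_{0,\Omega}(Z)$, with $p\nmid m$, is orthogonal to $\Be(Z)$. Then $p\nmid I(Z)$.
\end{lemma}

\begin{proof}
The hypotheses pass to each factor, and the index of a product divides the product of the indices. So we may assume that $Z$ is a curve or an abelian torsor.

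Let $Z\to T$ be its Albanese torsor. Let $T\to T'$ be the push-out along multiplication by $m$, and write $\mu\colon Z\to T'$ for the composite. As $Z$ has local 0-cycles of degree $m$, the class $[T']=m[T]$ lies in $\Sha(A)$. Let $s\in\Sha(A^t)$, and take $b\in\Be(T')$ as in Theorem~\ref{thm:manin}(i). Over each $L_w$ the class $b$ is a constant $b_w$, so
\[
0=\langle z,\mu^*b\rangle_{\mathrm{BM}}=m\sum_w\inv_w(b_w)=\pm m\,\langle[T'],s\rangle_{\mathrm{CT}} .
\]
By Theorem~\ref{thm:manin}(ii), the class $m^2[T]$ lies in the maximal divisible subgroup of $\Sha(A)$, whose $p$-primary part is zero. Hence the order $m'$ of $[T]$ is prime to $p$.

If $Z=T$ we are done, since period and index have the same prime divisors \cite{LT58}. If $Z$ is a curve, then $\Pic^{m'}_Z$ has an $L$-point. The obstruction to representing it by a divisor lies in $\ker(\Br L\to\Br Z)$. This obstruction is killed by $m$ at every place, hence globally. So $Z$ has a divisor of degree $mm'$.
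\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotients}(i) and (iii)]
If $Z_0^\delta(X)\neq\emptyset$, the refined set is non-empty by Corollary~\ref{cor:global}. So is the unrefined set, which contains it.

For the converse, note that by (F3)
\begin{equation}\label{eq:index}
I(X)\ \big|\ [L:k]\,I(Y^\sigma_L)\qquad\text{for all $L$ and $\sigma$.}
\end{equation}
Moreover, a family of local 0-cycles on $V^\sigma_L$ orthogonal to $\Be(V^\sigma_L)$ is orthogonal to $\Be(Y^\sigma_L)$.

Suppose that $\RZ{U}{\delta}^{f,\Be}_d\neq\emptyset$. Then $\delta$ is an integral combination of degrees $[L_j:k]$, where $L_j\in\mathscr F_d$ and some twist $Y^{\sigma_j}_{L_j}$ has an adelic point orthogonal to $\Be$. Let $p\mid I(X)$. By Lemma~\ref{lem:index} with $m=1$, these twists have index prime to $p$. By \eqref{eq:index}, the $p$-part of $I(X)$ divides every $[L_j:k]$, and so it divides $\delta$. Thus $I(X)\mid\delta$, which proves (i).

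Now suppose that $Z^\delta_{0,\Omega}(U)^{f,\Be}\neq\emptyset$, with $\delta$ prime to $I(X)$. Then $\delta=\sum_jm_j[L_j:k]$, where some twist $Y^{\sigma_j}_{L_j}$ has a family of local 0-cycles of degree $m_j$ orthogonal to $\Be$. If a prime $p$ divided $I(X)$, then some $m_j[L_j:k]$ would be prime to $p$. This contradicts Lemma~\ref{lem:index} and \eqref{eq:index}. Hence $I(X)=1$, which proves (iii).
\end{proof}

\begin{remark}\label{rem:necessary}
Take $G$ trivial, and let $X=Y$ represent an element of the maximal divisible subgroup of $\Sha(A)$. Let $\Be$ be Manin's group, consisting of the classes that come from $\Sha(A^t)$. Every adelic point of $Y$ is then orthogonal to $\Be(Y)$. The conclusion of (i), with $\delta=1$ and $d=\infty$, forces $[Y]=0$. So if (i) held without its hypothesis, no $\Sha(A)$ would have a non-zero divisible subgroup, and every $\Sha(A)[p^\infty]$ would be finite.
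\end{remark}

\subsection{Weak approximation}

\begin{lemma}\label{lem:approx}
Let $Z$ and $A$ be as in Lemma~\ref{lem:index}, with $\Sha(A)$ finite, and let $y\in Z(\A_L)^{\Br}$. For every $n>0$ and every finite set $S$ of places of $L$, some $z\in Z_0^1(Z)$ has the same class as $y_w$ in $\CH_0(Z_{L_w})/n$ for all $w\in S$.
\end{lemma}

\begin{proof}
The exterior product of 0-cycles is multilinear and respects rational equivalence, so we may assume that there is one factor. For an abelian torsor, use Theorem~\ref{thm:manin}(iii) and (F1).

For a curve, apply Theorem~\ref{thm:manin}(iii) to the image of $y$ in $\Pic^1_Z$. Since $nA(L_w)$ is open in $A(L_w)$, we get a point of $\Pic^1_Z(L)$ which differs from $[y_w]$ by an element of $nA(L_w)$ for each $w\in S$. As $Z$ has points over all completions, every point of its Picard scheme over $L$ or $L_w$ is the class of a divisor. This gives the required $z$.
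\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotients}(ii)]
One inclusion is Corollary~\ref{cor:global}. For the other, let $L\in\mathscr F_d$ and $y\in V^\sigma_L(L_\Omega)^{\Brnr}$. By linearity, it suffices to approximate $N^\Omega_{L/k}f^\sigma(y)$ by global 0-cycles of degree $[L:k]$.

We have $y\in Y^\sigma_L(\A_L)^{\Br}$, so Lemma~\ref{lem:approx} approximates $y$ by a 0-cycle $z$ of degree one. The closure of the graph of $f^\sigma$ induces a homomorphism $\CH_0(Y^\sigma_L)\to\CH_0(X_L)$. It preserves degrees, is compatible with extension of the ground field, and agrees with $f^\sigma_*$ on cycles supported in $V^\sigma_L$. Applying it to $z$, and then applying $N_{L/k}$, gives the approximation that we want.
\end{proof}

\section{On a question about locally constant classes}\label{sec:question}

Let $A$ be an abelian surface over $k$, and let $\widetilde A$ be its blow-up along $A[2]$. Put $X=\widetilde A/\{\pm1\}$, $V=A\setminus A[2]$ and $U=V/\{\pm1\}$.

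\begin{lemma}\label{lem:everything}
We have $U(k_\Omega)\subset\ol{\RZ{U}{1}^{f,\Be}_\infty}$.
\end{lemma}

\begin{proof}
Let $x\in U(k_\Omega)$ and let $S\subset\Omega$ be finite. Each $x_v$ lifts to the twist of $V$ by some $\sigma_v\in k_v^\times/k_v^{\times2}$. Choose $\sigma\in k^\times$ inducing $\sigma_v$ for all $v\in S$. Then there is a point $y\in V^\sigma(k_\Omega)$ lifting $x$ at the places of $S$.

A class in $\Be(V^\sigma)$ is unramified, so it extends to $A^\sigma$, and it is constant over each completion. Its pairing with $y$ is thus equal to its pairing with the origin of $A^\sigma$, which is zero. So $f^\sigma(y)\in U(k_\Omega)^{f,\Be}$.
\end{proof}

Any Brauer--Manin obstruction to weak approximation on $X$ now answers the question. Such obstructions are known, see for example \cite{New16}. We give one that is quick to check.

\begin{proof}[Proof of Proposition~\ref{prop:question}]
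Choose a number field $k$ and an elliptic curve $E/k$ with $E[3]\subset E(k)$ and with split multiplicative reduction at a place $v$. Then $\mu_3\subset k$, and $E(k_v)=k_v^\times/q^\Z$ with $q$ a cube. The Tate uniformisation gives an inclusion $\mu_3\subset E[3]$. Push out the $E[3]$-torsor $[3]\colon E\to E$ along a retraction $E[3]\to\mu_3$. We obtain a class $\eta\in\mathrm H^1(E,\mu_3)$ whose value at $u\in k_v^\times/q^\Z$ is $u$ modulo cubes.

Let $A=E\times E$. After choosing a primitive cube root of unity, $\mathrm{pr}_1^*\eta\cup\mathrm{pr}_2^*\eta$ defines a class $b\in\Br(A)[3]$. Its value at $(u_1,u_2)\in A(k_v)$ is the cubic Hilbert symbol of $u_1$ and $u_2$. Thus $b(-P)=b(P)$ for $P\in A(k_v)$, and $b$ is not constant on the dense subset $V(k_v)$.

Let $b'\in\Br(X)$ be the corestriction of $b$ along the finite flat morphism $\widetilde A\to X$. For $P\in V(k_v)$ we have $b'(f(P))=2b(P)$, so $b'$ is not constant on $U(k_v)$. Hence some $x\in U(k_\Omega)$ is not orthogonal to $b'$.

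The pairing with $b'$ depends only on classes in $\CH_0/3$ at finitely many places, and it vanishes on global 0-cycles. So $x\notin\ol{Z_0^1(X)}$, whereas $x\in\ol{\RZ{U}{1}^{f,\Be}_\infty}$ by Lemma~\ref{lem:everything}. With Corollary~\ref{cor:global}, this proves the case $\delta=1$. Finally, $X(k)\neq\emptyset$, so $U$ has a 0-cycle of degree one by (F3). Adding multiples of it to $x$ gives all other $\delta$.
\end{proof}

\end{document}
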